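# How many differentially 4-uniform permutations are there?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(n)$ be the number of CCZ-classes that contain a differentially 4-uniform permutation of $\mathbb F_2^n$. For even $n$ we prove
$$(1-o(1))\,\frac{2^{2^{n-1}-n-3}}{n}\ \le\ N(n)\ \le\ 24^{(1/4+o(1))2^n}.$$
Thus $\log_2N(n)$ has order exactly $2^n$. The upper bound extends to every fixed differential uniformity. We also solve the rank problem of Qu, Tan, Li and Gong, and replace their lower bound on the number of classes in their family by an asymptotic formula.

## 1. Introduction

Put $q=2^n$ and $\mathbb G=\mathbb F_2^n\times\mathbb F_2^n$. For subsets $X,Y$ of an $\mathbb F_2$-vector space, write
$$r_{X,Y}(d)=|X\cap(Y+d)|,\qquad r_X=r_{X,X}.$$
Call $X$ *$\delta$-uniform* if $r_X(d)\le\delta$ for all $d\ne0$. A function $\mathbb F_2^n\to\mathbb F_2^n$ is *differentially $\delta$-uniform* exactly when its graph in $\mathbb G$ is $\delta$-uniform. For $\delta=2$ it is called APN. Two functions are *CCZ-equivalent* if an affine permutation of $\mathbb G$ maps one graph to the other.

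We write $\mathrm{Tr}$ for the absolute trace and set $0^{-1}=0$. "Affine" means affine over $\mathbb F_2$. All asymptotics are for $n\to\infty$.

### Previous results

Let $n$ be even. Building on [13], Qu, Tan, Li and Gong [12] showed that
$$G_f(x)=x^{-1}+f(x^{-1})$$
is a differentially 4-uniform permutation of $\mathbb F_q$ for every *preferred Boolean function* $f$. These functions form a vector space $\mathcal P$, described in Section 3. Let $N_{\mathcal P}(n)$ be the number of CCZ-classes among the $G_f$. The main theorem of [12] gives
$$\dim\mathcal P=q-1-\operatorname{rank}M\ \ge\ \frac{q+2}{3},\qquad N_{\mathcal P}(n)\ge 2^{(q+2)/3-4n^2-2n},\tag{1}$$
where $M$ is an explicit incidence matrix. They left it as an open problem to prove that $\operatorname{rank}M=(2q-5)/3$.

There are many related constructions, for example [11, 15]. The largest family known to me is due to Carlet, Tang, Tang and Liao [5] and is recalled in Section 6. It has $(1+o(1))2^{2^{n-1}+n-3}$ members. Chen, Qu, Li and Du [6] proved that they are not CCZ-equivalent to the inverse function. Dividing by the number of affine maps of $\mathbb G$, as in [12], gives
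$$N(n)\ge(1-o(1))\,2^{2^{n-1}-4n^2-n-3}.\tag{2}$$

The trivial upper bound is $N(n)\le q!=2^{(1-o(1))n2^n}$, and I know of no earlier bound of the form $2^{o(n2^n)}$. The closest results concern Sidon subsets of $\{1,\dots,L\}$, the integer analogue of the case $\delta=2$. There are $2^{O(\sqrt L)}$ of these by Kohayakawa, Lee, Rödl and Samotij [8], and Yang [16] recently determined the constant in the exponent.

### New results

**Theorem 1.** Fix an even $\delta\ge2$ and put $\eta=1/(8\delta+70)$. For every $n$ there is a family of $2^{O(q^{1-\eta})}$ subsets of $\mathbb G$, each of size at most $\delta q+O(q^{1-\eta})$, such that the graph of every differentially $\delta$-uniform function lies in one of them. Consequently there are at most
$$\delta^{\,q+O(q^{1-\eta})}\ \text{ such functions,}\qquad\text{and at most }\ (\delta!)^{\,q/\delta+O(q^{1-\eta})}\ \text{ such permutations.}$$

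**Theorem 2.** For every even $n\ge4$ we have $\operatorname{rank}M=(2q-5)/3$ and $\dim\mathcal P=(q+2)/3$. Moreover
$$N_{\mathcal P}(n)=(1+o(1))\,\frac{2^{(2^n+2)/3-n}}{n}.$$

**Theorem 3.** For even $n$, the number of CCZ-classes among the permutations of [5] is
$$(1+o(1))\,\frac{2^{2^{n-1}-n-3}}{n}.$$

Theorem 2 improves the class count in (1) by a factor asymptotic to $2^{4n^2+n}/n$, and Theorem 3 improves (2) by a factor asymptotic to $2^{4n^2}/n$. For $n=6$ the main term in Theorem 2 is $2^{16}/6\approx10923$, while the exhaustive search in [12] found $11120$ classes.

Theorems 1 and 3 give the bounds in the abstract. For odd $n$, the closing remark of [12] gives $N(n)\ge2^{2^{n-1}-4n^2-2n}$. So for all $n$,
$$\frac12-o(1)\ \le\ \frac{\log_2N(n)}{2^n}\ \le\ \frac{\log_224}{4}+o(1)=1.146\ldots+o(1).$$
This settles the order of magnitude of $\log N(n)$, but not the constant. In particular, Theorem 3 improves the second term of the exponent in (2), not its leading term.

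Theorem 1 also shows that there are at most $2^{(1+o(1))2^n}$ APN functions and at most $2^{(1/2+o(1))2^n}$ APN permutations. When $\delta$ is a power of two, the base $\delta$ in its first bound is optimal up to a factor $2$. Indeed, adding to $x^3$ an arbitrary function with values in a fixed subspace of size $\delta/2$ produces $(\delta/2)^q$ differentially $\delta$-uniform functions.

## 2. The upper bound

We use the hypergraph container method of [1, 14]. For a hypergraph $\mathcal H$, let $e(\mathcal H)$ be its number of edges, and let $\Delta_\ell(\mathcal H)$ be the largest number of edges containing a given set of $\ell$ vertices. We write $\mathcal H[C]$ for the set of edges contained in $C$. A set is *independent* if it contains no edge.

**Container lemma** (Campos and Samotij [4], in the form of [16, Theorem 2.1]). Let $\mathcal H$ be a hypergraph on a finite set $V$ whose edges all have size $k\ge2$, and let $0<p\le1/(8k^2)$. There is a family of subsets of $V$, called containers, indexed by subsets of $V$ of size at most $8k^2p|V|$, such that every independent set lies in a container, and every container $C$ satisfies
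$$e(\mathcal H')\le|C|\max_{2\le\ell\le k}p^{1-\ell}\Delta_\ell(\mathcal H')\qquad\text{for all }\mathcal H'\subseteq\mathcal H[C].\tag{3}$$

In this section $q$ is large, implied constants depend only on $\delta$, and $\mathcal S$ is the set of graphs of differentially $\delta$-uniform functions. Put
$$R=q^{1/(8\delta+69)},\qquad k=\delta+1,\qquad s=\lceil q/R\rceil .$$
Note that $\mathbb G$ has $2^{O(nq/R)}$ subsets of size $O(q/R)$.

### Step 1: coarse containers

**Lemma 4.** There are $2^{O(n^2q/R)}$ sets of size at most $8kRq$ such that each $S\in\mathcal S$ lies in one of them.

*Proof.* Each $S\in\mathcal S$ contains a $\delta$-uniform set $T$ of size $s$, and there are $2^{O(nq/R)}$ choices for $T$. Fix $T$. Let $\mathcal H$ consist of the $k$-element sets contained in some $T+d$ with $d\ne0$. Every $S\in\mathcal S$ containing $T$ is independent in $\mathcal H$, since $|S\cap(T+d)|\le r_S(d)\le\delta$.

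Let $V\subseteq\mathbb G$ have $|V|\ge8kq^2/s$. Put
$$b=\Big\lfloor \frac{s|V|}{8q^2}\Big\rfloor\ge k,\qquad p=\frac1{bR^2},$$
and apply the container lemma to $\mathcal H[V]$. Since $p|V|\le16q/R$, there are $2^{O(nq/R)}$ containers. We claim that each container $C$ has $|C|<|V|/2$.

Suppose not, so that $s|C|\ge4bq^2$. For each $d\ne0$ choose $\lfloor|C\cap(T+d)|/b\rfloor$ disjoint $b$-element subsets of $C\cap(T+d)$, and call them blocks. Since $\sum_{d\ne0}|C\cap(T+d)|\ge s|C|-s$, the number of blocks, counted with multiplicity, is at least
$$\frac{s|C|-s}{b}-q^2\ge\frac{s|C|}{2b}.$$
Two distinct points $u,v$ lie in $T+d$ for $r_T(u+v)\le\delta$ values of $d$, so they lie together in at most $\delta$ blocks. Let $\mathcal H'$ consist of all $k$-element subsets of blocks. Then
$$e(\mathcal H')\ge\frac{s|C|}{2b\delta}\Big(\frac bk\Big)^k,\qquad \Delta_\ell(\mathcal H')\le\delta b^{k-\ell}\quad(2\le\ell\le k).$$
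Now (3) gives $s\le2\delta^2k^kR^{2\delta}$. This is false, because $s\ge R^{8\delta+68}$. The claim follows.

Start with $V=\mathbb G$, and repeatedly replace every set of size at least $8kq^2/s$ by its containers. After at most $2n$ rounds all sets have size less than $8kq^2/s\le8kRq$. ∎

### Step 2: small additive energy

**Lemma 5.** Suppose that $|V|\le8kRq$ and that $V$ contains a member of $\mathcal S$. There is $U\subseteq V$ with $|U|\ge q$ such that $|S\setminus U|\le q/R$ for every $S\in\mathcal S$ contained in $V$, and
$$\sum_d r_U(d)^2=O(R^8q^2).\tag{4}$$

*Proof.* Choose members $S_1,\dots,S_j$ of $\mathcal S$ inside $V$ for as long as possible, each having more than $q/R$ points outside the union of its predecessors. Then $1\le j\le8kR^2$. Let $U$ be their union. Only (4) remains to be checked.

For $S,S'\in\mathcal S$ we have
$$\sum_dr_{S,S'}(d)^2=\sum_dr_S(d)\,r_{S'}(d)\le q^2+\delta q^2=kq^2.$$
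Since $r_U\le\sum_{i,i'}r_{S_i,S_{i'}}$ pointwise, the triangle inequality gives $\|r_U\|_2\le j^2\sqrt k\,q$. ∎

### Step 3: the constant $\delta$

In this step we set aside configurations that contain a popular sum. Yang [16] uses the same idea for Sidon sets of integers.

**Lemma 6.** Let $V,U$ be as in Lemma 5. There are $2^{O(nq/R)}$ sets of size at most $\delta q+O(q/R)$ such that, for each $S\in\mathcal S$ contained in $V$, the set $S\cap U$ lies in one of them.

*Proof.* Put
$$K=qR^{-2\delta-13},\qquad P=\{d:r_U(d)>K\}.$$
Then $0\in P$, and $|P|=O(R^{4\delta+34})$ by (4). Let $\mathcal H$ consist of the $(\delta+2)$-element sets $Z\subseteq U$ such that

* $Z+d=Z$ for some $d\ne0$, and
* no two distinct points of $Z$ have their sum in $P$.

Every $\delta$-uniform subset of $U$ is independent in $\mathcal H$. Apply the container lemma with $p=R^{-2}$. As $p|U|=O(q/R)$, there are $2^{O(nq/R)}$ containers. Let $C$ be a container that contains $S\cap U$ for some $S\in\mathcal S$ with $S\subseteq V$. We must bound $|C|$.

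Call $d\ne0$ *bad* if some edge $Z_d\subseteq C$ satisfies $Z_d+d=Z_d$. Choose one such edge for each bad $d$, and let $\mathcal H'$ be the set of chosen edges. An edge is chosen for at most $\delta+1$ values of $d$.

If distinct points $u,v$ lie in $Z_d$, then $u+v\notin P$ and $u+d,v+d\in U$. For given $u,v$ this allows at most $r_U(u+v)\le K$ values of $d$. Hence $\Delta_\ell(\mathcal H')\le K$ for all $\ell\ge2$. By (3), the number of bad $d$ is at most
$$(\delta+1)\,|U|\,R^{2\delta+2}K=O(q^2R^{-10}).$$
Let $D$ consist of the bad elements together with $P$. Then $|D|=O(q^2R^{-10})$.

Obtain $T$ from $S\cap U$ by deleting every $x$ for which $x+y\in P+P$ for some $y\in S\setminus\{x\}$. Since $S$ is $\delta$-uniform, at most $\delta|P|^2=O(R^{8\delta+68})=O(q/R)$ points are deleted. So $|T|=q-O(q/R)$, and no two distinct points of $T$ have their sum in $P+P$. Note that $P\subseteq P+P$.

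*Claim: $r_{T,C}(d)\le\delta$ for all $d\notin D$.*

Suppose that $d\notin P$ and that $T\cap(C+d)$ contains $\delta+1$ points. Join two of them, $x$ and $y$, if $x+y+d\in P$. No point has two distinct neighbours $y,y'$, since then $y+y'\in P+P$. The resulting graph is therefore a matching together with isolated vertices. As $\delta$ is even, it has an independent set $Y$ of size $\delta/2+1$.

For distinct $x,y\in Y$, none of $d$, $x+y$, $x+y+d$ lies in $P$, and in particular none is zero. Thus $Y\cup(Y+d)$ has $\delta+2$ points and is an edge of $\mathcal H[C]$. So $d$ is bad, which proves the claim.

By the claim, the Cauchy–Schwarz inequality and (4),
$$|T|\,|C|=\sum_dr_{T,C}(d)\le\delta q^2+\sum_{d\in D}r_U(d)\le\delta q^2+|D|^{1/2}\,O(R^4q)=\delta q^2+O(q^2/R).$$
Hence $|C|\le\delta q+O(q/R)$. ∎

### Proof of Theorem 1

Apply Lemmas 5 and 6 to each set of Lemma 4 that contains a member of $\mathcal S$. Enlarge each resulting set by at most $q/R$ points in all possible ways. This gives $2^{O(n^2q/R)}$ sets of size at most $\delta q+O(q/R)$, and every member of $\mathcal S$ lies in one of them. Since $n^2q/R=O(q^{1-\eta})$, the first assertion follows.

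Fix one of these sets $C$, and let $d_x$ be the number of its points with first coordinate $x$. We may assume that all $d_x\ge1$. The number of graphs of functions in $C$ is
$$\prod_xd_x\le(|C|/q)^q\le\delta^{\,q+O(q^{1-\eta})}.$$

Brégman's theorem [3] states that a square $0$–$1$ matrix with row sums $d_x$ has permanent at most $\prod_x(d_x!)^{1/d_x}$. So $C$ contains at most $\exp\sum_x\phi(d_x)$ graphs of permutations, where $\phi(d)=(\ln d!)/d$. Now
$$\phi(d+1)-\phi(d)=\frac1{d(d+1)}\sum_{j=1}^dj\ln(1+1/j).$$
This is half the mean, with weights $j$, of the first $d$ terms of the positive decreasing sequence $\ln(1+1/j)$. It is therefore positive and decreasing in $d$. With $\kappa=\phi(\delta+1)-\phi(\delta)>0$, it follows that $\phi(d)\le\phi(\delta)+\kappa(d-\delta)$ for all integers $d\ge1$. Hence
$$\sum_x\phi(d_x)\le q\,\phi(\delta)+O(q^{1-\eta}).$$
Summing over the sets $C$ completes the proof. ∎

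## 3. The space of preferred Boolean functions

Let $n\ge4$ be even, and let $\omega\in\mathbb F_q$ have order $3$. A *pair* is a set $\{y,y+1\}$ with $y\in\mathbb F_q\setminus\mathbb F_2$. A *triple* is a set
$$\{\omega^i\alpha+(\omega^i\alpha)^{-1}:i=0,1,2\},\qquad\alpha\in\mathbb F_q\setminus\mathbb F_4.$$
We use the following facts from [12, Sections 2.3 and 2.4].

* There are $(q-4)/6$ triples, and they are disjoint three-element subsets of $\mathbb F_q\setminus\mathbb F_2$.
* A Boolean function $f$ lies in $\mathcal P$ if and only if $f(y+1)=f(y)$ for all $y$ and the sum of $f$ over each triple equals $f(0)$.
* The matrix $M$ is taken over $\mathbb F_2$, and its rows are the indicator vectors of the pairs and the triples.

The triple belonging to $\alpha$ is the set of roots of $X^3+X+\alpha^3+\alpha^{-3}$. In particular its elements sum to zero. So $\mathcal P$ contains the space $\mathcal A$ of affine Boolean functions $\ell$ with $\ell(y+1)=\ell(y)$. We have $|\mathcal A|=q$.

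For a set $\mathcal X$ of triples, let $\partial\mathcal X$ be the set of pairs that meet $\bigcup\mathcal X$ in exactly one point. Suppose $f\in\mathcal P$ and $f(0)=0$. Adding the equations of the triples in $\mathcal X$ gives
$$\sum_{\{y,y+1\}\in\partial\mathcal X}f(y)=0.\tag{5}$$

**Lemma 7.** If $\mathcal X\ne\emptyset$, then $|\partial\mathcal X|\ge3$.

*Proof.* We first rule out $\partial\mathcal X=\emptyset$ by comparing multiplicities, as in the study of common composites of polynomials [2]. Let
$$P(X)=\prod_{y\in\bigcup\mathcal X}(X+y).$$
Grouping the factors by triples gives $P(X)=B(X^3+X)$ for a nonconstant polynomial $B$. Write $B(T)+B(0)=T^jB_1(T)$ with $j\ge1$ and $B_1(0)\ne0$. Then
$$P(X)+B(0)=X^j(X+1)^{2j}B_1(X^3+X).$$
This polynomial vanishes to order exactly $j$ at $0$ and exactly $2j$ at $1$. But if $\partial\mathcal X=\emptyset$, then $P(X+1)=P(X)$, and the two orders must agree. This is a contradiction.

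Now apply (5) to $f(y)=\mathrm{Tr}(\lambda y)$ for every $\lambda$ of trace zero. It follows that representatives of the pairs in $\partial\mathcal X$ have their sum in $\mathbb F_2$. This is impossible for one pair, and also for two distinct pairs. ∎

The pairs are disjoint, and so are the triples. A linear dependence among the rows of $M$ would therefore give a nonempty $\mathcal X$ with $\partial\mathcal X=\emptyset$. By Lemma 7 the rows are independent, so
$$\operatorname{rank}M=\Big(\frac q2-1\Big)+\frac{q-4}6=\frac{2q-5}3,\qquad\dim\mathcal P=\frac{q+2}3.$$
This proves the first part of Theorem 2.

**Lemma 8.** Let $f$ be uniformly random in $\mathcal P$, and let $Y\subseteq\mathbb F_q$. The probability that $f$ takes prescribed values on $Y$ is at most $2^{1-|Y|/6}$.

*Proof.* Conditioning on $f(0)$ and adding a constant, we may assume that $f(0)=0$. Let $J$ be the set of pairs meeting $Y$, so $|J|\ge(|Y|-2)/2$. The linear relations that hold among the values on $J$ are exactly the relations (5) with $\partial\mathcal X\subseteq J$.

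Join two triples if some pair outside $J$ meets both. Suppose $\partial\mathcal X\subseteq J$. Then every pair outside $J$ that meets $\bigcup\mathcal X$ is contained in it. So $\mathcal X$ is a union of connected components $\mathcal X'$, each satisfying $\partial\mathcal X'\subseteq J$. Such components therefore span the space of relations.

By Lemma 7, each such component meets at least three pairs of $J$. Each pair meets at most two triples, so there are at most $2|J|/3$ such components. Restriction to $J$ thus has rank at least $|J|/3\ge(|Y|-2)/6$. ∎

## 4. Two lemmas on equivalences

From now on $n$ is even and sufficiently large.

Let $\pi:\mathbb G\to\overline{\mathbb G}$ be a linear surjection with kernel $\{0,h\}$, where $h\ne0$. A *lift* of $B\subseteq\overline{\mathbb G}$ is a set consisting of one point from each fibre over $B$. The first lemma says that equivalences of a random lift descend to $\overline{\mathbb G}$.

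**Lemma 9.** Let $\mathcal B$ be a family of at most $q$ subsets of $\overline{\mathbb G}$, each $8$-uniform and of size $q$. Let $\Gamma$ be a random lift of a fixed $B\in\mathcal B$, and assume that $\Pr(X\subseteq\Gamma)\le2^{1-|X|/6}$ for all $X\subseteq\mathbb G$. Then, with probability at least $1-2^{-n^2}$, the following holds.

> $(*)$ If an affine permutation $A$ of $\mathbb G$ maps $\Gamma$ to a lift of some $B'\in\mathcal B$, then $A(v+h)=A(v)+h$ for all $v$, and the induced affine permutation $\bar A$ of $\overline{\mathbb G}$ maps all but at most $n^3$ points of $B$ into $B'$.

*Proof.* Given $A$ and $B'$, let $J$ be the set of points of $B$ whose fibre is not mapped entirely into $\pi^{-1}(B')$. The event $A(\Gamma)\subseteq\pi^{-1}(B')$ leaves at most one choice over each point of $J$. So it has probability at most $2^{1-|J|/6}$.

There are at most $2^{4n^2+3n}$ choices of $(A,B')$. By the union bound, with probability at least $1-2^{-n^2}$ the event occurs only for choices with $|J|\le n^3$.

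Take such a choice, and let $h'$ be the image of $h$ under the linear part of $A$. There are at least $2(q-n^3)$ points $v$ with $v,v+h'\in\pi^{-1}(B')$. Hence $r_{B'}(\pi h')\ge q-n^3>8$. This forces $\pi h'=0$, so $h'=h$. Finally, $\bar A(B\setminus J)\subseteq B'$. ∎

The second lemma will identify the maps $\bar A$. Let $\mathbb K=\mathbb F_{2^m}$ with $m$ large, and put
$$E=\{\pm2^i:i\in\mathbb Z/m\}\subseteq\mathbb Z/(2^m-1).$$
Let $\mathcal E$ be the space of functions $\mathbb K^*\to\mathbb K$ that are affine functions of $(y^{-1},y)$. It is closed under squaring, and the distinct characters $y^e$ with $e\in E\cup\{0\}$ form a $\mathbb K$-basis of it. Their independence shows that the points $(y^{-1},y)$ with $y\ne0$ affinely span $\mathbb K^2$.

**Lemma 10.** Let $U,V,W\in\mathcal E$ satisfy $UV=W$ at all but at most $m^4$ points. Suppose that the points $(U(y),V(y))$ do not all lie on one line of the plane $\mathbb K^2$ over $\mathbb K$. Then $UV=W$ on all of $\mathbb K^*$. Moreover, for some $i$, both $U$ and $V$ are Laurent polynomials in $y^{2^i}$ with exponents in $\{0,\pm1,\pm2,\pm4,\dots,\pm64\}$.

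*Proof.* The function $UV+W$ is a linear combination of at most $L=(2m+1)^2$ characters of $\mathbb K^*$. If it is nonzero, then by Vandermonde's determinant it cannot vanish at $L$ consecutive powers of a generator. It is then nonzero at $(2^m-1)/L>m^4$ points or more. Hence $UV=W$ everywhere.

Call $i\in\mathbb Z/m$ the *position* of $\pm2^i$. Call two elements of $E$ *far* if their positions are at cyclic distance at least $3$. We claim that if $e,e'$ are far, then $e+e'$ has no other representation, up to order, as a sum of two elements of $E\cup\{0\}$.

To see this, write nonzero residues modulo $2^m-1$ as cyclic binary words of length $m$. For $i\ne j$:

* $2^i+2^j$ has exactly two ones, at $i$ and $j$;
* $-2^i-2^j$ has exactly two zeros, at $i$ and $j$;
* $2^i-2^j$ is a single run of ones, at $j,j+1,\dots,i-1$.

Every other sum of two elements of $E\cup\{0\}$ is zero or has weight $1$ or $m-1$. A sum of far elements consists of two nonadjacent ones, or has just two zeros, which are nonadjacent, or is a run of length between $3$ and $m-3$. In each case the list shows that the summands are determined. This proves the claim.

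Write $U=\sum u_ey^e$ and $V=\sum v_ey^e$. Comparing coefficients of $y^{e+e'}$ in $UV=W$ gives
$$u_ev_{e'}=u_{e'}v_e\qquad\text{whenever $e,e'$ are far.}$$
Let $\Sigma=\{e\in E:(u_e,v_e)\ne(0,0)\}$, and join two elements of $\Sigma$ if they are far. If this graph were connected, or had no vertices, then all vectors $(u_e,v_e)$ with $e\in E$ would be proportional. The points $(U(y),V(y))$ would then lie on a line.

So there are $e,e'\in\Sigma$ in different components. Their positions are within distance $2$ of each other, and no element of $\Sigma$ is far from both. Hence all positions occurring in $\Sigma$ lie in some arc $\{i,i+1,\dots,i+6\}$. ∎

We shall use this together with two elementary facts. A Laurent polynomial of bounded degree with sufficiently many roots is zero, and the units of $\mathbb K[z,z^{-1}]$ are the nonzero monomials.

We also need Weil's bound for Kloosterman sums [9, Theorem 5.45]:
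$$\Big|\sum_{t\in\mathbb K^*}(-1)^{\mathrm{Tr}(\mu(t+t^{-1}))}\Big|\le2\sqrt{|\mathbb K|}\qquad(\mu\ne0).\tag{6}$$
Finally, the inverse function on $\mathbb F_{2^m}$ is differentially $4$-uniform, and it is APN for odd $m$ [10].

## 5. Completion of the proof of Theorem 2

Take $\mathbb K=\mathbb F_q$ and $\mathbb G=\mathbb K^2$. The graph of $G_f$ is
$$\Gamma_f=\{(y^{-1},\,y+f(y)):y\in\mathbb K\}.$$
Let $\pi(x,w)=(x,w^2+w)$, with image $\overline{\mathbb G}$ and with $h=(0,1)$. Each $\Gamma_f$ is a lift of
$$B=\{(y^{-1},y^2+y):y\in\mathbb K\}.$$
This is the point of view of the switching method [7]. The set $B$ has size $q$. It is $8$-uniform, because $\Gamma_0$ is $4$-uniform and $\pi$ is two-to-one.

Call $f\in\mathcal P$ *typical* if

* $\Gamma_f$ satisfies $(*)$ with $\mathcal B=\{B\}$, and
* $f(y^\sigma)+f(y)\notin\mathcal A$ for every nontrivial automorphism $y\mapsto y^\sigma$ of $\mathbb K$.

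By Lemmas 8 and 9, the first condition fails for a fraction at most $2^{-n^2}$ of $\mathcal P$.

For the second, view $f$ as a function of $t=y^2+y$, which takes $q/2$ values. A nontrivial automorphism fixes at most $\sqrt q$ of these values, so it has at most $q/4+\sqrt q$ cycles on them. Given $\sigma$ and the function $f(y^\sigma)+f(y)$, one value on each cycle determines $f$. So the second condition fails for at most $nq\,2^{q/4+\sqrt q}$ functions. Since $|\mathcal P|=2^{(q+2)/3}$, all but a fraction $O(2^{-n^2})$ of $\mathcal P$ is typical.

**Proposition 11.** Let $f$ be typical and $g\in\mathcal P$. Then $G_f$ and $G_g$ are CCZ-equivalent if and only if $g(y^\sigma)=f(y)+\ell(y)$ for some automorphism $\sigma$ of $\mathbb K$ and some $\ell\in\mathcal A$.

*Proof.* If $g$ has this form, then $(x,w)\mapsto(x^\sigma,w^\sigma+\ell(w))$ is an affine permutation taking $\Gamma_f$ to $\Gamma_g$.

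Conversely, suppose $A(\Gamma_f)=\Gamma_g$. Let $\bar A$ be given by $(*)$, and write
$$\bar A(y^{-1},y^2+y)=(U(y),V(y))\qquad(y\ne0).$$
Then $U,V\in\mathcal E$. For all but at most $n^3+1$ values of $y$, this is a nonzero point of $B$, so
$$U^2V=U+1.$$
Distinct such $y$ give distinct points of $B$, hence distinct values of $U$. A relation $aU^2+bV=c$ with $(a,b)\ne(0,0)$ would make all these values roots of $aX^4+cX^2+bX+b$. So there is no such relation, and Lemma 10 applies to $U^2$, $V$ and $U+1$.

With $i$ as in that lemma, put $z=y^{2^{i-1}}$. Then $U$ and $V$ are Laurent polynomials of bounded degree in $z$. Hence $U(UV+1)=1$ holds in $\mathbb K[z,z^{-1}]$, and $U$ is a nonconstant monomial. It follows that
$$U=(\beta y^e)^{-1},\qquad V=\beta y^e+\beta^2y^{2e}\qquad\text{for some }\beta\ne0,\ e\in E.$$

Both $U$ and $V$ are affine functions of $(y^{-1},y^2+y)$. So in each of them the coefficients of $y,y^2,y^4,\dots,y^{2^{n-1}}$ sum to zero. For $U$ this forces $e=2^j$ for some $j$. For $V$ it then forces $\beta+\beta^2=0$, so $\beta=1$. The points $(y^{-1},y^2+y)$ with $y\ne0$ affinely span $\overline{\mathbb G}$. Therefore $\bar A$ applies the automorphism $\sigma=2^j$ to both coordinates.

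Since $A(v+h)=A(v)+h$, we conclude that
$$A(x,w)=\big(x^\sigma,\ w^\sigma+\mathrm{Tr}(\mu x)+\ell(w)\big)\qquad\text{with }\mu\in\mathbb K,\ \ell\in\mathcal A.$$
Thus $g(y^\sigma)=f(y)+\ell(y)+\mathrm{Tr}(\mu y^{-1})$. All other terms are invariant under $y\mapsto y+1$, so $\mathrm{Tr}(\mu y^{-1})$ is too.

For $y\notin\mathbb F_2$ put $t=y/(y+1)$, so that $y^{-1}+(y+1)^{-1}=t+t^{-1}$. We obtain $\mathrm{Tr}(\mu(t+t^{-1}))=0$ for all $t\notin\mathbb F_2$. By (6), $\mu=0$. ∎

The spaces $\mathcal P$ and $\mathcal A$ are invariant under field automorphisms, and $\mathcal A\subseteq\mathcal P$. For typical $f$, the $nq$ choices of $(\sigma,\ell)$ therefore give members $g$ of $\mathcal P$. They are distinct by the second condition in the definition of typical.

So each class containing a typical function has exactly $nq$ members in the family. The remaining classes contain only $O(2^{-n^2}|\mathcal P|)$ members in total. Hence
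$$N_{\mathcal P}(n)=\frac{|\mathcal P|}{nq}+O(2^{-n^2}|\mathcal P|)=(1+o(1))\,\frac{2^{(q+2)/3-n}}n.\qquad∎$$

## 6. Proof of Theorem 3

Put $m=n-1$, $Q=2^m$ and $\mathbb K=\mathbb F_Q$. Identify $\mathbb F_2^n$ with $\mathbb K\times\mathbb F_2$. Let
$$\Lambda=\{c\in\mathbb K\setminus\mathbb F_2:\mathrm{Tr}(c)=\mathrm{Tr}(c^{-1})=1\}.$$
This set is invariant under inversion and under field automorphisms. Expanding the two trace conditions in characters and using (6) gives $|\Lambda|=Q/4+O(\sqrt Q)$.

The permutations of [5] are
$$(x,s)\longmapsto\big(c^sx^{-1},\ f(c^sx^{-1})+s\big),$$
where $c\in\Lambda$, the function $f:\mathbb K\to\mathbb F_2$ is arbitrary, and $s\in\{0,1\}$. Their graphs are the $|\Lambda|2^Q$ distinct sets
$$\Gamma_{c,f}=\{(c^sy^{-1},\,s,\,y,\,f(y)+s):y\in\mathbb K,\ s\in\{0,1\}\}.$$
Let $\pi$ delete the last coordinate. Then $\Gamma_{c,f}$ is a lift of the set $B_c=\{(c^sy^{-1},s,y)\}$, which has size $q$.

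For completeness we check that $B_c$ is $4$-uniform, which implies the same for all its lifts. A nonzero difference $(a,0,b)$ occurs at most twice for each $s$, because inversion is APN on $\mathbb K$. A difference $(a,1,b)$ occurs twice for each solution $x$ of
$$x^{-1}+c(x+a)^{-1}=b.$$
If $a=0$ there is one solution. If $a\ne0$, the solutions outside $\{0,a\}$ are roots of $bx^2+(ab+1+c)x+a$. The value $x=0$ is a solution only if $ab=c$, and $x=a$ only if $ab=1$. In these two cases the quadratic has no roots, since $\mathrm{Tr}(c)=1$ and $\mathrm{Tr}(c^{-2})=1$ respectively. So there are always at most two solutions.

Call $(c,f)$ *typical* if

* $\Gamma_{c,f}$ satisfies $(*)$ with $\mathcal B=\{B_{c'}:c'\in\Lambda\}$, and
* $f(by^\sigma)+f(y)$ is not affine for any non-identity map $y\mapsto by^\sigma$, where $b\in\mathbb K^*$ and $\sigma$ is an automorphism of $\mathbb K$.

For fixed $c$ and uniformly random $f$ we have $\Pr(X\subseteq\Gamma_{c,f})\le2^{-|X|/2}$, so Lemma 9 applies. A non-identity linear permutation of $\mathbb K$ has at most $Q/2$ fixed points, and hence at most $3Q/4$ cycles. So the second condition fails for at most $mQ\cdot2Q\cdot2^{3Q/4}$ functions $f$. All but a fraction $O(2^{-n^2})$ of the pairs $(c,f)$ are therefore typical.

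**Proposition 12.** Let $(c,f)$ be typical. An affine permutation maps $\Gamma_{c,f}$ to $\Gamma_{c',g}$ if and only if
$$c'=(c^{\sigma})^{\pm1}\qquad\text{and}\qquad g(by^\sigma)=f(y)+\ell(y)\tag{7}$$
for some automorphism $\sigma$, some $b\in\mathbb K^*$ and some affine $\ell:\mathbb K\to\mathbb F_2$.

*Proof.* Suppose $A(\Gamma_{c,f})=\Gamma_{c',g}$, and let $\bar A$ be given by $(*)$. For $s\in\{0,1\}$ and $y\ne0$ write
$$\bar A(c^sy^{-1},s,y)=(U_s(y),\varepsilon_s(y),V_s(y)).$$
All three components lie in $\mathcal E$. For all but at most $n^3+2$ values of $y$,
$$U_sV_s=1+(1+c')\varepsilon_s\in\{1,c'\}.$$
The map $y\mapsto(U_s,V_s)$ is at most two-to-one, and a line meets the two hyperbolas $uv=1$ and $uv=c'$ in at most four points. So Lemma 10 applies.

The product $U_sV_s$ is then a Laurent polynomial of bounded degree taking only the values $1$ and $c'$. Hence it is a nonzero constant. It follows that $\varepsilon_s$ is constant, and that $U_s$ and $V_s$ are nonzero multiples of $y^{-e_s}$ and $y^{e_s}$ for some $e_s\in E$.

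For fixed $s$, the points $(c^sy^{-1},s,y)$ with $y\ne0$ affinely span the hyperplane $\mathbb K\times\{s\}\times\mathbb K$. On this hyperplane $\bar A$ therefore has the form $(ax^\sigma,\varepsilon_s,by^\sigma)$ or $(ay^\sigma,\varepsilon_s,bx^\sigma)$. The restrictions to the two hyperplanes have the same linear part, and $\varepsilon_0\ne\varepsilon_1$ because $\bar A$ is onto. So, with $a,b\ne0$ and $\varepsilon\in\mathbb F_2$, one of the following holds:
$$\text{(I)}\quad\bar A(x,s,y)=(ax^\sigma,\,s+\varepsilon,\,by^\sigma),\qquad\qquad\text{(II)}\quad\bar A(x,s,y)=(ay^\sigma,\,s+\varepsilon,\,bx^\sigma).$$
Comparing the products $U_sV_s$ gives
$$ab=1,\ \ c'=c^\sigma\quad\text{if }\varepsilon=0;\qquad\qquad ab=c'=(c^\sigma)^{-1}\quad\text{if }\varepsilon=1.\tag{8}$$

Since $A(v+h)=A(v)+h$, the last coordinate of $A(x,s,y,t)$ can be written as
$$t+\mathrm{Tr}(\mu x)+\nu s+\ell(y)+\varepsilon,$$
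with $\mu\in\mathbb K$, $\nu\in\mathbb F_2$ and $\ell$ affine. We now use the fact that two points of $\Gamma_{c',g}$ with the same third coordinate have different last coordinates.

In case (II), apply this to the images of the two points of $\Gamma_{c,f}$ with first coordinate $y^{-1}$. Their third coordinates are $y$ and $cy$. We get
$$f(y)+f(cy)=\nu+\ell(y)+\ell(cy)\qquad\text{for all }y.$$
This is impossible, because $(c,f)$ is typical and $c\ne1$.

In case (I), apply it to the images of the two points with third coordinate $y$. We get $\mathrm{Tr}(\mu(1+c)y^{-1})=\nu$ for all $y$, so $\mu=0$ and $\nu=0$. The last coordinate now gives $g(by^\sigma)=f(y)+\ell(y)$. Together with (8), this is (7).

Conversely, given (7), choose $\varepsilon$ and $a$ to satisfy (8). Then
$$(x,s,y,t)\longmapsto(ax^\sigma,\ s+\varepsilon,\ by^\sigma,\ t+\ell(y)+\varepsilon)$$
maps $\Gamma_{c,f}$ to $\Gamma_{c',g}$. ∎

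In (7) there are $2$ choices for the sign, $m$ for $\sigma$, $Q-1$ for $b$, and $2Q$ for $\ell$. For typical $(c,f)$, different choices give different pairs $(c',g)$. Indeed, $g$ determines the map $y\mapsto by^\sigma$ by the second condition in the definition of typical, and then it determines $\ell$. The sign is then determined by $c'$, since $c\ne c^{-1}$.

So each class containing a typical pair has exactly $4mQ(Q-1)$ members in the family. The number of classes is therefore
$$\frac{|\Lambda|\,2^Q}{4mQ(Q-1)}+O\big(2^{-n^2}|\Lambda|\,2^Q\big)=(1+o(1))\,\frac{2^Q}{16mQ}=(1+o(1))\,\frac{2^{2^{n-1}-n-3}}n.\qquad∎$$
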